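\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem*{rem*}{Remark}
\theoremstyle{definition}\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Multifractal value sets along horocycles]{Multifractal value sets and spectra along horocycles in arithmetic homogeneous spaces}
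\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a multifractal formalism for diagonal flows on arithmetic quotients $G/\Gamma$ in which the starting point is confined to a single horocycle of a subgroup $H$ locally isomorphic to $\SL_2(\R)$. On every horocycle with dense $H$-orbit, the points which equidistribute towards an ergodic measure $\mu$, not carried by a proper $H$-orbit closure, form a set of Hausdorff dimension $\max\{0,1-(h_{\max}-h_\mu)\}$. For compact quotients, the Legendre transform of the pressure bounds the higher-dimensional Birkhoff spectrum of every such horocycle from below. It gives the top part of the spectrum for all of them, and the whole spectrum and the value set for almost all of them.
\end{abstract}
\maketitle

\section{Introduction and statements of main results}

In this paper we carry out a multifractal analysis for a diagonal flow whose starting point varies only along one unipotent orbit. Let $\mathbf G$ be a connected semisimple matrix group defined over $\Q$ such that $G:=\mathbf G(\R)^\circ$ has no compact factors. Let $\Gamma$ have finite index in $G\cap\mathbf G(\Z)$, and let $m_X$ be the Haar probability measure on $X:=G/\Gamma$. We fix a non-trivial homomorphism $\SL_2(\R)\to G$ with image $H$, and denote by $a_s$ and $u_r$ the images of
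\[
\begin{pmatrix}2^{s/2}&0\\0&2^{-s/2}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]
The orbits of $U:=\{u_r\}$ are the \emph{horocycles}. A point $x$ is \emph{regular} if $Hx$ is dense in $X$. We assume throughout that the set $\Xr$ of regular points is not empty. Logarithms are to base $2$, $h_\mu$ is the entropy of $a_1$ with respect to $\mu$, and $h_X:=h_{m_X}$ is the maximal entropy.

For $x\in X$, a flow-invariant probability measure $\mu$, a bounded continuous function $J:X\to\R^d$ and $\alpha\in\R^d$ we consider
\begin{align*}
\mathcal G_\mu(x)&:=\Big\{r\in[0,1]:\lim_{T\to\infty}\frac1T\int_0^T\delta_{a_su_rx}\,ds=\mu\Big\},\\
\cF_\alpha(x)&:=\Big\{r\in[0,1]:\lim_{T\to\infty}\frac1T\int_0^TJ(a_su_rx)\,ds=\alpha\Big\},
\end{align*}
and the value set $K(x):=\{\alpha:\cF_\alpha(x)\neq\emptyset\}$. Our first theorem determines the Hausdorff dimension $\HD$ of $\mathcal G_\mu(x)$. It requires no Diophantine condition on $x$.

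\begin{thm}\label{thm:generic}
Let $\mu$ be an ergodic flow-invariant probability measure with $\mu(\Xr)=1$. Then for every $x\in\Xr$
\[
\HD(\mathcal G_\mu(x))=\max\{0,\,1-(h_X-h_\mu)\}.
\]
\end{thm}

For compact $X$ let $\mathcal P(\phi):=\sup_\mu(h_\mu+\int\phi\,d\mu)$ be the pressure of the flow, and put
\[
\beta(t):=\mathcal P(\langle t,J\rangle)-h_X+1,\qquad
\hat\beta(\alpha):=\inf_{t\in\R^d}\big(\beta(t)-\langle t,\alpha\rangle\big).
\]
The second theorem identifies the typical spectrum, boundary values included, and shows that no regular horocycle has a smaller one.

\begin{thm}\label{thm:level}
Let $X$ be compact. For every $x\in\Xr$ we have $\{\hat\beta\ge0\}\subset K(x)$ and
\begin{equation}\label{eq:main}
\HD(\cF_\alpha(x))\ge\hat\beta(\alpha)\quad\text{for all }\alpha\in\R^d.
\end{equation}
For $m_X$-almost every $x$ we have $K(x)=\{\hat\beta\ge0\}$, and equality holds in \eqref{eq:main} for all $\alpha\in K(x)$.
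\end{thm}

The third theorem computes the pressure of each individual horocycle for small potentials.

\begin{thm}\label{thm:pressure}
Let $X$ be compact. There is $\kappa>0$, depending only on $G$ and $H$, such that for every $x\in\Xr$ and every continuous $\phi$ with $\max\phi-\min\phi\le\kappa$,
\[
\lim_{T\to\infty}\frac1T\log\int_0^12^{\int_0^T\phi(a_su_rx)\,ds}\,dr=\mathcal P(\phi)-h_X.
\]
If $\langle t,J\rangle$ is such a function and $\alpha$ is a subgradient of $\beta$ at $t$, then equality holds in \eqref{eq:main} for every $x\in\Xr$.
\end{thm}

\begin{rem*}
Regularity of $x$ is necessary in Theorem \ref{thm:generic}, since otherwise $\mathcal G_\mu(x)$ is empty. We do not prove that equality holds in \eqref{eq:main} on the whole of $\{\hat\beta\ge0\}$ for every regular $x$, and our method gives no rates of convergence.
\end{rem*}

\begin{example*}
Let $X=\SL_3(\R)/\SL_3(\Z)$ and $H=\mathrm{SO}(Q)^\circ$ for an indefinite ternary form $Q$. Then $h_X=4$, and $x=g\Gamma$ is regular exactly when $Q\circ g$ is not proportional to a rational form. For each such $x$ and each ergodic $\mu$ not carried by a closed $H$-orbit, $\HD(\mathcal G_\mu(x))=\max\{0,h_\mu-3\}$.

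Next let $X=\prod_{i=1}^k\SL_2(\R)/\Gamma_i$, with $\Gamma_i$ of finite index in $\SL_2(\Z)$ and $H$ embedded diagonally. Let $\lambda_1,\dots,\lambda_k>0$ have pairwise irrational ratios. The $k$-tuples of vertical geodesics ending at $\lambda_1r,\dots,\lambda_kr$ form a regular horocycle. If $\mu_1\times\dots\times\mu_k$ is ergodic, then these tuples equidistribute towards it for a set of $r$ of dimension $\max\{0,1-\sum_i(1-h_{\mu_i})\}$. When this is positive, the limiting modular symbols studied in \cite{KS} are thereby prescribed at $\lambda_1r,\dots,\lambda_kr$ simultaneously.
\end{example*}

The higher-dimensional multifractal formalism was developed for finite alphabets by Barreira, Saussol and Schmeling \cite{BSS}. Our starting point is its extension to infinite graph directed Markov systems by Kesseb\"ohmer and Urba\'nski \cite{KU}. In the present setting Shi \cite{Shi}, following Chaika and Eskin \cite{CE}, proved that $\mathcal G_{m_X}(x)$ has full Lebesgue measure for regular $x$. Dimensions of exceptional sets are estimated in \cite{Kh,KMi}, and upper large deviation bounds for $m_X$ are given in \cite{KiM}. These results do not determine the spectrum. The upper bound in Theorem \ref{thm:generic} is an analogue of Furstenberg's slicing conjecture, proved by Shmerkin \cite{Shm} and Wu \cite{Wu}. Our main concern is the matching lower bound on every regular slice.

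Compared with \cite{KU} we meet the following obstacle. Reading the binary digits of $r$ produces a conformal graph directed system with vertex set $X$, but this system is not irreducible, and the graph issuing from a typical vertex has no cycles. A horocycle usually has positive codimension in its unstable manifold, so Gibbs measures do not supply points on it. We construct these points by a control procedure. A spectral gap shows that the desired statistics can be followed for a long time from all positions outside a thin set. An entropy formula shows that a procedure which keeps making random choices visits thin sets with frequency zero.

Several ideas are borrowed. The proof of the entropy formula rests on the theory of Ledrappier and Young \cite{LY} (see also \cite{FH}), and is guided by the saturation phenomenon of Hochman \cite{Ho} and Jordan and Rapaport \cite{JR}. Deriving translation invariance from coinciding conditional measures goes back to Katok and Spatzier \cite{KSp}. Playing fast unipotent recurrence, relative to an invariant $\sigma$-algebra, against arithmeticity is an idea of Einsiedler and Lindenstrauss \cite{EL2}. We also use local entropy averages \cite{HS} in the manner of \cite{Gu}, and drift functions as in \cite{BQ}. The control procedure is reminiscent of the recurrent sets of Moreira and Yoccoz \cite{MY}. Related work on leafwise dimension includes \cite{Du,So}.

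\section{Arithmetic quotients and leafwise measures}

Put $a:=a_1$. Unless the flow is mentioned, invariance and ergodicity now refer to $a$. We write $\cE_n(y)$ for the uniform measure on $y,ay,\dots,a^{n-1}y$, and metrize weak convergence by the bounded Lipschitz metric.

The \emph{weights} of a representation are the logarithms of the eigenvalues of $a$. They lie in $\frac12\Z$. Let $N$, $N^-$ and $P$ be the connected subgroups whose Lie algebras $\mathfrak n$, $\mathfrak n^-$ and $\mathfrak p$ are the sums of the positive, negative and non-positive weight spaces of $\mathfrak g$. Then $h_X=\log\det\Ad(a)|_{\mathfrak n}$. We use a right-invariant metric on $G$ making the weight spaces orthogonal, and $N_\eps,P_\eps$ denote closed balls about the identity. Let $U^-:=H\cap N^-$, let $Z$ be the identity component of the centralizer of $H$, and let $S:=HZ$. The group $S$ is closed and preserves $\Xr$.

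For $w\in\{0,1\}^n$ put $r_w:=\sum_iw_i2^{-i}$, $D_w:=[r_w,r_w+2^{-n}]$ and $g_w:=a^nu_{r_w}$. Then $g_{ww'}=g_{w'}g_w$, and $a^nu_r\in u_{[0,1]}g_w$ for $r\in D_w$. We will use four known facts.

\smallskip
(A) We have $\overline{Hg\Gamma}=g\mathbf L(\R)^\circ\Gamma$, where $\mathbf L$ is the smallest $\Q$-subgroup containing $g^{-1}Hg$ (\cite{Ra}, \cite[Proposition 3.2]{Sha}). As $\Xr\ne\emptyset$, no proper normal $\Q$-subgroup contains $H$.

(B) There is $c_1>0$ such that for every smooth compactly supported probability density $b$ on $H$ and all $f\in L^2(m_X)$
\[
\Big\|\iint f(h'a^nh\,\cdot)\,b(h)b(h')\,dh\,dh'-\int f\,dm_X\Big\|_2\le C_b2^{-c_1n}\|f\|_2.
\]
This follows from the strong spectral gap \cite{KeS} for the irreducible factors of a finite cover of $X$, on each of which $H$ acts non-trivially. By mixing and the usual thickening argument \cite{KM}, for compact $C\subset X$, $\eps>0$ and all large $n$,
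\begin{equation}\label{eq:connect}
a^nN_\eps y\cap P_\eps y'\ne\emptyset\quad\text{for all }y,y'\in C.
\end{equation}

(C) Every compact set lies in a compact set $\cK$ for which there is $\ell_0$ such that each $y\in\cK$ has at least two words $w$ of length $\ell_0$ with $g_wy\in\cK$. Indeed, the uniform measure on $\{g_0,g_1\}$ is $H$-expanding in the sense of \cite{PSS}, by the estimate in the proof of Lemma \ref{lem:psi} below. So \cite[Theorem 6.1]{PSS} gives a function $F\ge1$ with compact sublevel sets, bounded on the given set, whose average over these $2^{\ell_0}\ge4$ points $g_wy$ is at most $F(y)/4+\mathrm{const}$. Take a large sublevel set.

(D) We recall from \cite[Sections 6 and 7]{EL1} that an invariant probability measure $\mu$ has \emph{leafwise measures} $\lambda^U_y$ on $U\cong\R$, defined on a set $X'$ of full measure. If $y,u_ry\in X'$, then $\lambda^U_{u_ry}$ is proportional to $\lambda_y^U$ translated by $-r$. The local dimension $\gamma_\mu(y)\in[0,1]$ of $\lambda^U_y$ at $0$ exists almost everywhere. It is unchanged on passing to the ergodic component of $y$, and it vanishes exactly when $\lambda_y^U$ is a point mass. Put $\gamma(\mu):=\int\gamma_\mu\,d\mu$.

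If $\mu$ is ergodic, there is a generating partition $\cQ$ of finite entropy such that almost every atom $\xi(y)$ of $\xi:=\bigvee_{k\ge1}a^k\cQ$ is a bounded neighbourhood of $y$ in $Ny$. With $\sH$ denoting Shannon entropy and $\xi^U(y):=\xi(y)\cap Uy$, we have $\sH(\cQ\mid\xi)=h_\mu$ and $\sH(\cQ\mid\xi^U)=\gamma(\mu)$.

\smallskip
Next we measure closeness to the non-regular points. Let $W$ be the sum of the non-trivial irreducible $G$-submodules of $\bigwedge\mathfrak g$, and let $W_\Z$ be a $\Gamma$-invariant lattice of rational vectors in $W$. Write $w=w^\parallel+w^\perp$, with $w^\parallel$ fixed by $H$ and $w^\perp$ in the $H$-invariant complement. For $j\in\N$, and with $\sup\emptyset=0$, put
\[
\psi_j(g\Gamma):=\sup\big\{\log^+\big(1/\|(g\zeta)^\perp\|\big):\zeta\in W_\Z\setminus\{0\},\ \|(g\zeta)^\parallel\|<2^j\big\}.
\]

\begin{lem}\label{lem:psi}
Each $\psi_j$ is lower semicontinuous, and is bounded near each regular point. A point is regular if all $\psi_j$ are finite there. There are $C_0\ge1$ and $c_0\in(0,1)$, depending only on $G$ and $H$, such that the following holds for $y\in\Xr$.
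\begin{itemize}
\item[(a)] $|\psi_j(a^nu_ry)-\psi_j(y)|\le C_0n$ for $n\ge1$ and $r\in[0,1]$.
\item[(b)] Let $\ell\ge1$. For all $r\in[0,1]$ outside a union of $C2^{C_0j}$ intervals of length $2^{-c_0\ell}$,
\[
\psi_j(a^nu_ry)\le\max\{\psi_j(u_sy)-n/4,\ C_0n\}\quad\text{for all }n\ge\ell,\ s\in[0,1].
\]
The constant $C$ is uniform for $y$ in a compact subset of $X$.
\end{itemize}
\end{lem}

\begin{proof}
Locally only finitely many $\zeta$ contribute to $\psi_j$. If $g\Gamma$ is regular then $(g\zeta)^\perp\ne0$, since the stabilizer of $\zeta$ is a proper $\Q$-subgroup. If it is not regular, then the group $\mathbf L$ in (A) is not normal. Hence a rational vector spanning the top exterior power of its Lie algebra has a non-zero component in $W$, and this component is fixed by $g^{-1}Hg$. This proves the first assertions. Part (a) holds because $H$ does not change $(g\zeta)^\parallel$.

For (b), a vector $w=(g\zeta)^\perp$ with $\|w\|>1$ contributes at most $C_0n$. There are at most $C2^{j\dim W}$ other vectors to consider. Each has a component of size comparable to $\|w\|$ in a non-trivial irreducible $H$-module. The highest weight coordinate of $u_rw$ in that module is a polynomial $p(r)$ of degree less than $\dim W$, whose largest coefficient is comparable to $\|w\|$. Hence $\|a^nu_rw\|\ge c2^{n/2}|p(r)|\ge2^{n/4}\|u_sw\|$ unless $|p(r)|\le C2^{-\ell/4}\|w\|$. This last inequality confines $r$ to boundedly many intervals of length $2^{-\ell/(4\dim W)}$.
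\end{proof}

For a countably valued random variable or partition $A$, let $I(A\mid\cF)$ be the conditional information function. We write $O_P(1)$ for a tight sequence, and $o_P(n)$ for a sequence which tends to $0$ in probability after division by $n$. Besides the chain rule we use two consequences of Markov's inequality. First, $I(A\mid\cF')\le I(A\mid\cF)+O_P(1)$ if $\cF\subset\cF'$. Second, $I(A\mid\cF)\le k+O_P(1)$ on any event on which $A$ belongs to an $\cF$-measurable list of $2^k$ values. Finally, $[v]_n$ denotes the dyadic cell of side $2^{-\lfloor n\rfloor}$ containing $v$, taken in fixed charts if $v$ lies in a manifold.

\section{Thermodynamic formalism along horocycles}

All our upper bounds for individual horocycles come from the following count.

\begin{prop}\label{pro:count}
Let $\mu$ be an invariant probability measure and $\eps>0$.
\begin{itemize}
\item[(a)] There is a neighbourhood $\cV$ of $\mu$ such that, for all large $n$ and all $y\in X$, the set $\{r\in[0,1]:\cE_n(u_ry)\in\cV\}$ meets at most $2^{(\gamma(\mu)+\eps)n}$ dyadic intervals of length $2^{-n}$.
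\item[(b)] Put $\kappa:=c_0/(4C_0+1)$. If $X$ is compact and $y\in\Xr$ is fixed, then $\gamma(\mu)$ may be replaced by
\[
\gamma^*(\mu):=\int_{\Xr}\gamma_\mu\,d\mu+(1-\kappa)\,\mu(X\setminus\Xr).
\]
\end{itemize}
\end{prop}

\begin{proof}
It suffices to obtain $O(\eps)$ in place of $\eps$.

(a) For every large $L$ there are disjoint compact sets $C_i\subset X'$, $1\le i\le\lceil1/\eps\rceil$, of total measure greater than $1-\eps$, such that for $z\in C_i$
\[
(i-1)\eps\le\gamma_\mu(z)\le i\eps,\qquad\lambda_z^U[-2^{-L},2^{-L}]\ge2^{-(i+1)\eps L}\lambda^U_z[-2,2].
\]
By (D), for any $z\in X$ a $3\cdot2^{-L}$-separated subset of $\{r\in[0,1]:u_rz\in C_i\}$ has at most $2^{(i+1)\eps L}$ elements. By compactness this remains true for sufficiently small disjoint open neighbourhoods $C_i'$ of the $C_i$. Let $f:=\min\{1,(i+1)\eps\}$ on $C_i'$ and $f:=1$ elsewhere. Then $f$ is upper semicontinuous, so $\cV:=\{\nu:\int f\,d\nu<\gamma(\mu)+4\eps\}$ is a neighbourhood of $\mu$.

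If $\cE_n(u_ry)\in\cV$, there is $n_0<L$ such that the points $y_k:=a^{n_0+kL}u_ry$ with $n_0+kL<n$ satisfy $\sum_kf(y_k)\le(\gamma(\mu)+4\eps)n/L$. Given $f(y_k)$ and the first $n_0+kL$ digits of $r$, there are $O(2^{f(y_k)L})$ choices for the next $L$ digits. Recording $n_0$ and the values $f(y_k)$ costs a factor $2^{O_\eps(n/L)}$, which is harmless for large $L$.

(b) Choose the $C_i$ inside a compact subset of $\Xr$ independent of $L$, with total measure greater than $\mu(\Xr)-\eps$. Choose $j$ with $\mu(\psi_j=\infty)>\mu(X\setminus\Xr)-\eps$. For large $L$ we may assume that $f=1$ on $\Sigma:=\{\psi_j>(C_0+1)L\}$. Put $\Sigma':=\{\psi_j>(2C_0+2)L\}$. The function $f-\kappa1_{\Sigma'}$ is upper semicontinuous, with integral at most $\gamma^*(\mu)+O(\eps)$. Use it instead of $f$ to choose $\cV$ and $n_0$.

Call $k$ \emph{slow} if $y_k\in\Sigma$ and $\psi_j(y_{k+1})>\psi_j(y_k)-L/4$. By Lemma \ref{lem:psi}(b), a slow index leaves $O_j(2^{(1-c_0)L})$ choices for the next $L$ digits. The quantity $\max\{\psi_j(y_k),(2C_0+1)L\}$ is initially finite and increases only at slow indices, by at most $C_0L$. It drops by at least $L/4$ at every other index with $y_k\in\Sigma'$. Hence there are at least $\#\{k:y_k\in\Sigma'\}/(4C_0+1)-O(1)$ slow indices. Recording them as well proves (b).
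\end{proof}

\begin{lem}\label{lem:haar}
Let $\mu$ be ergodic, $\cV$ a neighbourhood of $\mu$, and $O\subset X$ non-empty and open. Then
\[
\liminf_{n\to\infty}\frac1n\log m_X\{y:\cE_n(y)\in\cV,\ a^ny\in O\}\ge h_\mu-h_X.
\]
\end{lem}

\begin{proof}
Fix a compact set $C$ with $\mu(C)>3/4$, and $\theta>0$. By the ergodic theorem and Katok's lower bound for separated sets \cite{Ka}, there is $\delta>0$ such that for large $n$ we find $2^{(h_\mu-\theta)n}$ points $y\in C\cap a^{-n}C$ which are $(n,\delta)$-separated and have $\cE_n(y)$ close to $\mu$. Let $\eps$ be much smaller than $\delta$. By \eqref{eq:connect} there are a fixed $\ell$ and points $\tilde y\in a^{-n}N_\eps a^ny$ with $a^{n+\ell}\tilde y$ within $\eps$ of a given point of $O$. For small $\eps$ the sets $P_\eps a^{-n-\ell}N_\eps a^{n+\ell}\tilde y$ are disjoint, have measure comparable to $2^{-h_Xn}$, and lie in the set under consideration for time $n+\ell$.
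\end{proof}

Let $\mathcal O$ be a compact neighbourhood of the identity in $S$. We call a compact set $B\subset X$ \emph{thin} if, for some $c>0$, the $\eps$-neighbourhood of $\mathcal OB$ has Haar measure $O(\eps^c)$ as $\eps\to0$. This does not depend on $\mathcal O$. The next proposition is the tool which makes the control procedure work.

\begin{prop}\label{pro:entropy}
Let $\mu$ be ergodic with $\mu(\Xr)=1$. Then $\gamma(\mu)=\max\{0,1-h_X+h_\mu\}$. If $\gamma(\mu)>0$, then $\mu$ vanishes on thin sets.
\end{prop}

The lower bounds in all three theorems follow from our central construction.

\begin{prop}\label{pro:control}
Let $\mu_k$ be ergodic measures with $\mu_k(\Xr)=1$ and $\gamma(\mu_k)>0$ which converge to a probability measure $\mu$. Then for every $x\in\Xr$ the set $\{r\in[0,1]:\cE_n(u_rx)\to\mu\}$ is non-empty and has Hausdorff dimension at least $\liminf_k\gamma(\mu_k)$.
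\end{prop}

\section{Proofs}

\subsection{Proof of Proposition \ref{pro:entropy}}

Write $\gamma:=\gamma(\mu)$, take $\cQ$ and $\xi$ from (D), and put $\cQ^n:=\bigvee_{k=0}^{n-1}a^{-k}\cQ$. Call a connected subgroup $R\subset N$ \emph{admissible} if $a$ normalizes it, and let $\chi(R)$ be the sum of its weights. As $N$ is nilpotent, admissible groups $R\subset R'$ can be joined by a chain of admissible groups, each normal and of codimension one in the next.

Let $\cI$ be either the trivial $\sigma$-algebra or that of the $U$-invariant Borel sets. In the second case we replace it by a countably generated $a$-invariant sub-$\sigma$-algebra which equals it modulo $\mu$. Let $\eta^R$ be the join of $\cI$ with the partition into the sets $\xi(x)\cap Rx$, and put $h(R):=\sH(\cQ\mid\eta^R)$. Since $a^{-1}\eta^R=\eta^R\vee\cQ$, the ergodic theorem gives
\begin{equation}\label{eq:smb}
I(\cQ^n\mid\eta^R)=nh(R)+o_P(n).
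\end{equation}
In both cases $h(U)=\gamma$ and $h(N)\le h_\mu$, and $h(N)=h_\mu$ if $\cI$ is trivial. By recurrence, $N$ acts freely almost everywhere. So we may view the conditional measure on $\eta^R(x)$ as a measure $\mu_x^R$ on $R$, through $q\mapsto qx$.

Suppose that $R$ is normal in $R'$ and that $R'/R$ is a vector group, with quotient map $q\mapsto\bar q$. Let $\nu_x$ be the projection of $\mu_x^{R'}$ to $R'/R$. Choose measurably a point $x_0$ in each atom of $\eta^{R'}$ and put $v(qx_0):=\bar q$. Then $\eta^R$ is generated by $\eta^{R'}$ and $v$.

\subsubsection{Proof of `$\gamma\ge1-h_X+h_\mu$'}

The following lemma is part of Ledrappier--Young theory.

\begin{lem}\label{lem:LY}
Let $\dim R'/R=1$, $\chi:=\chi(R')-\chi(R)$ and $\Delta:=h(R')-h(R)$. Then $I([v]_n\mid\eta^{R'})\ge n\Delta/\chi-o_P(n)$. In particular $\Delta\le\chi$.
\end{lem}

\begin{proof}
Let $I_\rho(x):=-\log\mu_x^{R'}\big(qx\in\cQ(x)\bigm||\bar q|\le\rho\big)$. Invariance gives
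\[
-\log\nu_x[-\rho,\rho]=I(\cQ\mid\eta^{R'})(x)-I_\rho(x)-\log\nu_{ax}[-2^\chi\rho,2^\chi\rho].
\]
By differentiation of measures on the line and the maximal inequality, $I_\rho\to I(\cQ\mid\eta^R)$ almost everywhere as $\rho\to0$, and $\sup_\rho I_\rho$ is integrable because $\sH(\cQ)<\infty$ (cf.\ \cite[Proposition 3.5]{FH}). Iterate the identity $n$ times from $\rho=2^{-\chi n}$ and discard the last term, which is non-negative. Maker's ergodic theorem then gives $-\log\nu_x[-2^{-\chi n},2^{-\chi n}]\ge n\Delta-o(n)$ almost everywhere.
\end{proof}

With trivial $\cI$, summation along a chain from $U$ to $N$ gives $h_\mu\le\gamma+h_X-1$. This settles the case $\gamma=0$. \emph{From now on $\gamma>0$, and $\cI$ consists of the $U$-invariant sets.}

Let $\hat R_x$ be the smallest connected subgroup containing $\supp\mu^R_x$. We have $\hat R_{ax}\subset a\hat R_xa^{-1}$, with equality almost everywhere by comparison of dimensions. A recurrent point of $\Ad(a)$ in a Grassmannian is fixed. Hence $\hat R_x$ is almost everywhere equal to one admissible group $\hat R$, and $h(\hat R)=h(R)$. If $U\subset R$ then $U\subset\hat R$, because $\eta^U$ refines $\eta^R$ and $\gamma>0$.

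\subsubsection{Proof of `$h(\hat N)=\gamma+\chi(\hat N)-1$'}

\begin{lem}\label{lem:full}
Let $U\subset R\subset R'=\hat{R'}$, with $R$ normal in $R'$ and $R'/R$ a vector group. Then $h(R')-h(R)\ge\chi:=\chi(R')-\chi(R)$.
\end{lem}

\begin{proof}
Define $\nu_{k,x}$ like $\nu_x$, using the coarser partition $a^k\eta^{R'}$. We first show that these measures converge after normalization. For a cube $C\subset R'/R$, equip $X\times C$ with the product of $\mu$ and normalized Lebesgue measure. Declare two points $(x,\theta)$ and $(qx,\theta+\bar q)$ of this space equivalent if $qx\in(a^k\eta^{R'})(x)$. These measurable partitions become coarser as $k$ grows. At $(x,\theta)$ the conditional law of the second coordinate is the normalized restriction of $\nu_{k,x}+\theta$ to $C$. By the reverse martingale theorem it converges almost surely to the conditional law given the tail $\sigma$-algebra, whose support contains $\theta$. Now let $C$ grow, and fix a compactly supported continuous $f_0\ge0$ with $f_0(0)>0$. We find that $\nu_{k,x}/\nu_{k,x}(f_0)$ converges vaguely to a Radon measure $\lambda_x$ for almost every $x$.

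On a set of full measure, $\lambda_{ax}$ is proportional to $a\lambda_x$. Likewise $\lambda_{qx}$ is proportional to $\lambda_x-\bar q$ whenever $qx\in(a^k\eta^{R'})(x)$ for some $k$. This applies to $q\in U$, for which $\bar q=0$. So $\lambda$ is constant on $U$-orbits within a set of full measure. By Lusin's theorem we may take this set to be a countable union of compact sets on which $\lambda$ is continuous. The $U$-saturation of a compact set is Borel, and so $\lambda$ is $\cI$-measurable modulo $\mu$.

Thus $\lambda$ is almost surely constant on the atoms of $\eta^{R'}$. The closed group $\Lambda_x$ of translations preserving $\lambda_x$ up to a factor therefore contains $\supp\nu_x$, which spans $R'/R$. Its covering radius is finite, and shrinks at least by the factor $2^{-1/2}$ when $x$ is replaced by $a^{-1}x$. By invariance of $\mu$ it is zero, that is $\Lambda_x=R'/R$. So $\lambda_x$ has a density proportional to $e^{\ell_x}$ for a linear form $\ell_x$. The relation $\ell_{ax}=\ell_x\circ a^{-1}$ forces $\ell_x=0$ in the same way. Hence $\lambda_x$ is Lebesgue measure.

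Let $C$ be the cube of radius $1$ about $0$ in eigencoordinates. Then
\[
\frac{\nu_x(a^{-k-1}C)}{\nu_x(a^{-k}C)}=\frac{\nu_{k,a^kx}(a^{-1}C)}{\nu_{k,a^kx}(C)}\longrightarrow2^{-\chi}\quad\text{in probability}.
\]
These ratios are at most $1$. So the cell $v_n$ containing $v$, in the image of the unit grid under $a^{-n}$, satisfies $I(v_n\mid\eta^{R'})\ge n\chi-o_P(n)$. Moreover $I(v_n\mid\eta^{R'}\vee\cQ^n)=O_P(1)$, since the diameter of $\xi(a^nx)$ is tight. The chain rule now gives
\[
I(\cQ^n\mid\eta^{R'})\ge n\chi+I(\cQ^n\mid\eta^R)-o_P(n),
\]
and \eqref{eq:smb} finishes the proof.
\end{proof}

\begin{lem}\label{lem:descend}
If in addition $\dim R'/R=1$, then $\hat R=R$.
\end{lem}

\begin{proof}
By the last two lemmas, $h(R')=h(R)+\chi$ and $I([v]_n\mid\eta^{R'})=n+o_P(n)$. Let $Y$ be a vector of weight $\chi$ with $R'=e^{\R Y}R$. Let $\mathcal H$ be the space of continuous homomorphisms $R\to\R$ vanishing on $\hat R$, and put $\partial\phi(q):=\frac d{ds}\phi(e^{sY}qe^{-sY})|_{s=0}$. We claim that $\partial\mathcal H\subset\mathcal H$.

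It suffices to treat $\phi\in\mathcal H$ with $\phi(aqa^{-1})=2^\tau\phi(q)$ and $\partial\phi\ne0$. Let $D\ge1$ be maximal with $\partial^D\phi\ne0$. Then $\tau-D\chi$ is a weight of $R$, so $\tau/D>\chi$. The polynomials $p_q(s):=\phi(e^{sY}qe^{-sY})$ have degree at most $D$. Let $x$ and $x'=qx$ be conditionally independent given $\eta^R$, so that $\phi(q)=0$. If $\partial\phi\notin\mathcal H$, then $p_q\not\equiv0$ with positive probability. Hence for some $\eps>0$ the following events $\mathcal A_n$ have probability bounded away from zero: $|p_q(s)|\ge\eps|s|^D$ for $|s|\le\eps$, and $\xi(a^nx)$ and $\xi(a^nx')$ have diameter at most $1/\eps$ in their $N$-orbits.

Put $A:=\cQ^n(x)$ and $A':=\cQ^n(x')$. Consider two pairs $(x,x')$ and $(\tilde x,\tilde x')$ in $\mathcal A_n$ with the same atom of $\eta^{R'}$ and the same $A,A'$. Then $\tilde x=e^{sY}bx$ and $\tilde x'=e^{sY}b'x'$, where $s=O(2^{-\chi n})$ and $b,b'\in R$ have bounded conjugates $a^nba^{-n}$, $a^nb'a^{-n}$. Comparing weights gives $p_b(s),p_{b'}(s)=O(2^{-\tau n})$. The second pair is also related by an element of $\hat R$, so
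\[
0=\phi(e^{sY}b'qb^{-1}e^{-sY})=p_{b'}(s)+p_q(s)-p_b(s).
\]
Thus $s=O(2^{-\tau n/D})$. So, given $\eta^{R'}$, the pair $(A,A')$ determines $[v]_{\tau n/D}$ on $\mathcal A_n$ up to boundedly many choices. By \eqref{eq:smb} and conditional independence, on $\mathcal A_n$ we get
\[
I(A,A'\mid\eta^{R'})\ge n\tau/D+2nh(R)-o_P(n).
\]
On the other hand, given $\eta^{R'}$, each of $A$ and $A'$ determines $[v]_{\chi n}$ up to information $O_P(1)$. So each has information $nh(R)+o_P(n)$ given $\eta^{R'}$ and $[v]_{\chi n}$. This gives $I(A,A'\mid\eta^{R'})\le n\chi+2nh(R)+o_P(n)$. The contradiction proves the claim.

If $\hat R\ne R$, then $\mathcal H\ne0$. By the claim it contains an eigenvector $\phi\ne0$ of $a$ with $\partial\phi=0$. The admissible group $R'':=\ker\phi$ is normal in $R'$ and contains $\hat R\supset U$. The quotient $R'/R''$ is two-dimensional and nilpotent, hence a vector group. Lemma \ref{lem:full} gives $h(R')>h(R'')+\chi=h(R)+\chi$, which is false.
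\end{proof}

Descending a chain from $\hat N$ to $U$, we obtain $\Delta=\chi$ in Lemma \ref{lem:LY} at every step, and hence $h(\hat N)=\gamma+\chi(\hat N)-1$. The formula in Proposition \ref{pro:entropy} therefore follows from the next assertion.

\subsubsection{Proof of `$\hat N=N$'}

We first show that for some $C_1$
\begin{equation}\label{eq:avoid}
\mu(\psi_n>C_1n)\to0\quad\text{as }n\to\infty.
\end{equation}
Let $\ell:=Mn$, with an integer $M>C_0/(c_0\gamma)$. Apply Lemma \ref{lem:psi}(b) on unit pieces of the atoms of $\xi^U$. By Lemma \ref{lem:LY} for $\{1\}\subset U$, the probability of the exceptional intervals tends to zero. Put $f:=\max\{\psi_n,C_0\ell\}$. The coboundary $f\circ a^\ell-f$ is bounded by $C_0\ell$, so its integral vanishes. Outside the exceptional event it is non-positive, and it is at most $-\ell/4$ where $\psi_n>(C_0+1)\ell$. This gives \eqref{eq:avoid}.

Choose a Borel section $g:X\to G$ which is bounded on compact sets, and define $c_n(x)\in\Gamma$ by $a^ng(x)=g(a^nx)c_n(x)$. Then
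\begin{equation}\label{eq:cocycle}
I(c_n\mid\cQ^n)=o_P(n).
\end{equation}
Indeed, on a compact set of positive measure record the return time $\ell$ and the integer matrix $c_\ell$, whose norm is at most $C^\ell$. By Kac's theorem this defines a partition $\cQ_1$ of finite entropy. Its names of length $n$ determine $c_n$ up to tight factors on both sides, and $\sH(\cQ_1^n\mid\cQ^n)=o(n)$ because $\cQ$ generates.

Now suppose that $\hat N\ne N$. Let $v_0$ span the top exterior power of $\mathfrak p$. The orbit map $N\to Nv_0$ is injective, and its image lies in an affine hyperplane missing $0$. So some homogeneous polynomial vanishes on $\hat Nv_0$ but not on $Nv_0$. For the corresponding tensor power $w_0$ of $v_0$, the space
\[
E_x:=\operatorname{span}\{q^{-1}w_0:q\in\supp\mu_x^N\}
\]
contains $w_0$ and is not $N$-invariant. As for $\hat R_x$, we have $E_{ax}=aE_x$ almost everywhere. Also $E_{qx}=qE_x$ for $qx\in\eta^N(x)$. Put $E(x):=g(x)^{-1}E_x$. We claim that
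\begin{equation}\label{eq:zero}
I([E]_n\mid\cI)=o_P(n).
\end{equation}

Given $x$, sample $q_1,\dots,q_k$ independently from $\mu_x^N$, and let $A:=(\cQ^n(q_ix))_{i\le k}$. For large $k$ the vectors $g(x)^{-1}q_i^{-1}w_0$ span $E(x)$ with probability close to $1$. The vector $w_0$ spans the lowest weight space of its representation. Hence the longest axis of the image of the unit ball under $c_n(y)^{-1}$ makes an angle $2^{-n/2}O_P(1)$ with $g(y)^{-1}w_0$. Moreover $g(q_ix)$ and $q_ig(x)$ differ by an element of $\Gamma$ independent of $n$. So \eqref{eq:cocycle} gives $I([E(x)]_{n/2}\mid A)=o_P(n)$ on the spanning event. By the relative Shannon--McMillan theorem, $I(A\mid\cI)\le knh(N)+o_P(n)$. By \eqref{eq:smb}, $I(A\mid x)=knh(N)+o_P(n)$. On the spanning event we obtain
\[
I([E(x)]_{n/2}\mid\cI)\le I(A\mid\cI)-I(A\mid x)+o_P(n)\le o_P(n),
\]
and \eqref{eq:zero} follows.

Fix $M$, and let $y$ and $u_ry$ be conditionally independent given $\xi^U$ and $[E\circ a^n]_{Mn}$. As $\xi^U$ refines $\cI$, the second condition adds only $o_P(n)$ to the information in the first. So Lemma \ref{lem:LY} shows that $|r|\ge2^{-n/2}$ with probability tending to one. Put $x:=a^ny$, $\rho:=2^nr$, $x':=u_\rho x$ and $\delta:=g(x')^{-1}u_\rho g(x)\in\Gamma$. Then $E(x')=\delta E(x)$, and both $x$ and $x'$ have law $\mu$. Let $M=M_n$ tend to infinity slowly. We conclude that, with probability tending to one, there is $\delta\in\Gamma$ with
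\begin{equation}\label{eq:return}
\delta=b\,u_\rho\,g(x),\quad\|b^{\pm1}\|\le n,\quad2^{n/2}\le|\rho|\le2^{2n},\quad\operatorname{dist}(\delta E(x),E(x))\le C2^{-M_nn}.
\end{equation}
By the Borel--Cantelli lemma we can choose a sequence of integers $T\to\infty$ and a typical point $x$ with the following property. For all $k,l\in\N$ and all large $T$ in the sequence, \eqref{eq:return} holds with $n=kT$, and
\begin{equation}\label{eq:avoid2}
\psi_{kT}(a^{-lT}x)\le C_1kT.
\end{equation}
Write $g:=g(x)$.

Fix a non-principal ultrafilter on this sequence. For a real sequence $z=(z_T)$ put $|z|_*:=\lim|z_T|^{1/T}$ along the ultrafilter. The sequences with $|z|_*<\infty$, modulo those with $|z|_*=0$, form Robinson's field $\mathbb K\supset\R$, on which $|\cdot|_*$ is a non-archimedean absolute value. Let $\mathbb O\subset\mathbb K$ be the ring of classes of integer sequences, and $\mathbb F$ its field of fractions. An integer sequence is zero in $\mathbb K$ only if it vanishes for almost all $T$ in the sense of the ultrafilter.

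By \eqref{eq:return} there are $\delta_k=b_ku_{\rho_k}g\in\mathbf G(\mathbb O)$, $k\in\N$, with $\|b_k^{\pm1}\|_*\le1$ and $|\rho_k|_*\ge2^{k/2}$, which preserve $E(x)\otimes\mathbb K$ exactly. The Zariski closure $\mathbf L$ of the group they generate is defined over $\mathbb F$ and preserves this space. Let $\zeta$, with coordinates in $\mathbb O$, span the top exterior power of its Lie algebra $\mathfrak l$. A rational eigenvalue of an automorphism of a lattice is $\pm1$, so $\delta_k\zeta=\pm\zeta$. Thus $\|u_{\rho_k}g\zeta\|_*$ is bounded in $k$, and the polynomial $\rho\mapsto u_\rho g\zeta$ is constant.

Let $\zeta'$ be the component of $\zeta$ in $W$. After scaling it is represented by vectors in $W_\Z$. Suppose that $\zeta'\neq0$, and take $k$ with $\|\zeta'\|_*<2^k$. Since $(g\zeta')^\perp$ is fixed by $U$, it involves only weights $\ge1/2$. Hence $\|a^{-lT}(g\zeta')^\perp\|_*<2^{k-l/2}$, which contradicts \eqref{eq:avoid2} for large $l$. So $\zeta$ is fixed by $\mathbf G$, and $\mathfrak l$ is an ideal.

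The identity component of $\mathbf L$ acts trivially on $\mathfrak g/\mathfrak l$, so the $\delta_k$ act there through a finite group. Therefore the $u_{\rho_k}$ act by matrices bounded in $k$. It follows that $U$, and hence $H$, acts trivially on $\mathfrak g/\mathfrak l$. So $\mathfrak n\subset\mathfrak l=\Ad(g)\mathfrak l$, and $E_x=gE(x)$ is $N$-invariant. This contradiction proves $\hat N=N$.

\subsubsection{Proof that thin sets have measure zero}

The variables $v$ attached to the steps of a chain from $N$ to $U$ may be chosen as polynomial coordinates on $U\backslash N$. By Lemma \ref{lem:LY} and the chain rule, the cell of side $2^{-n}$ in these coordinates has information $n\dim(U\backslash N)+o_P(n)$ given $\eta^N$. The first step of the proof, applied to $a^{-1}$, shows that the leafwise dimension along $U^-$ is at least $1-h_X+h_\mu=\gamma>0$. So the same conclusion holds for $U^-\backslash N^-$.

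Let $x$ and $u_rx$ be conditionally independent given $\xi^U$. Then $r\ne0$ almost surely. Put $g:=g(x)$ and $z:=Sg\in S\backslash G$. The point $z$ lies on the three immersed manifolds
\[
M_1:=SNg,\qquad M_2:=SN^-g,\qquad M_3:=SN^-u_rg.
\]
After recording the countably many choices of lifts, we obtain $\sigma$-algebras $\cF_i$ which determine $M_i$ and satisfy $I([z]_n\mid\cF_i)\ge n\dim M_i-o_P(n)$. This bound survives adding a countable partition to $\cF_i$ and conditioning on an event of positive probability. The tangent spaces of the $M_i$ at $z$ span that of $S\backslash G$. Indeed, the zero weight space of $\mathfrak g$ is spanned by the Lie algebra of $Z$ and the zero weight components of $\Ad(u_{-r})Y$, with $Y$ of weight $-1$.

Suppose that $B$ is thin and $\mu(B)>0$. Choose $(g_*,r_*)$ with $r_*\ne0$ in the support of the law of $(g,r)$ on $\{x\in B\}$. Let $T_1,T_2,T_3$ be the corresponding tangent spaces in a fixed chart. Given $k$, refine the $\cF_i$ and condition on an event inside $\{x\in B\}$, so that given $\cF_i$ the point $z$ lies on a graph over $T_i$ with Lipschitz constant $2^{-k}$. For a subspace $T$ put
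\[
d_n(T):=k\dim T-\sH\big([z]_{n+k}\bigm|[z]_n,[z\bmod T]_{n+k}\big).
\]
With constants independent of $k$ and $n$ we have
\begin{align*}
d_n(T_i)&\le k\dim T_i-\sH\big([z]_{n+k}\bigm|[z]_n,\cF_i\big)+O(1),\\
d_n(T+T')&\le d_n(T)+d_n(T')+O_{T,T'}(1).
\end{align*}
The first inequality holds because $[z]_n$ and $\cF_i$ leave boundedly many values for $[z\bmod T_i]_{n+k}$. For the second, suppressing the cells and the condition $[z]_n$, combine the chain rule with
\[
\sH(z\bmod T\mid z\bmod(T+T'))\ge\sH(z\mid z\bmod T')-k\dim(T\cap T')-O(1).
\]
Summing over $n=0,k,2k,\dots$ gives $\sH([z]_n)\ge(\dim(S\backslash G)-O(1/k))n$ for large $n$. But thinness confines $[z]_n$ to $O(2^{(\dim(S\backslash G)-c)n})$ values. For large $k$ this is a contradiction.\qed

\subsection{Proof of Proposition \ref{pro:control}}

Put $\gamma_k:=\gamma(\mu_k)=1-h_X+h_{\mu_k}$. Let $S_1$ be the closed unit ball of $S$. The set $\Omega:=u_{[-1,0]}S_1x$ is compact and consists of regular points. Take $\cK$ and $\ell_0$ from (C), with $\cK$ containing the $1$-neighbourhood of $\Omega$.

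\subsubsection{Rich points}

Put $\theta_k:=1/(10k)$ and $\eps_k:=\min\{c_1\theta_k/2,\gamma_k/(2k)\}$. Let $\cV_k$ be given by Proposition \ref{pro:count}(a) for $\mu_k$ and $\eps_k$, and shrink it to lie within distance $1/(2k)$ of $\mu_k$. By Lemma \ref{lem:haar} and a diagonal argument, there is a sequence $1\ge\rho_L\searrow0$ with $\rho_{2L}\ge\rho_L/2$ such that for each $k$ the sets
\[
\mathcal T_{k,L}:=\{y:\cE_L(y)\in\cV_k,\ \operatorname{dist}(a^Ly,x)<\rho_L\}
\]
have Haar measure at least $2^{(\gamma_k-1-\eps_k)L}$ for all large $L$. Let $O_L\subset\cK$ be the open $\sqrt{\rho_L}$-neighbourhood of $\Omega$.

A word $w$ of length $L$ is \emph{$k$-good} at $y$ if $g_wy\in O_L$ and $\cE_L(u_ry)$ has distance less than $1/k$ from $\mu_k$ for all $r\in D_w$. The point $y$ is \emph{$(k,L)$-rich} if it has more than $2^{(1-1/k)\gamma_kL}$ such words. This is an open condition.

\begin{lem}\label{lem:rich}
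For all $k$ and $L'$, the set $B$ of points of $\cK$ which are not $(k,L)$-rich for any $L>L'$ is thin.
\end{lem}

\begin{proof}
For large $L$ let $f(y)$ be the Lebesgue measure of $\{r\in[0,1]:u_ry\in\mathcal T_{k,L}\}$, and let $\bar f:=\int f\,dm_X=m_X(\mathcal T_{k,L})$. Proposition \ref{pro:count}(a) gives $f\le2^{(\gamma_k-1+\eps_k)L}$, so that $\|f\|_2\le2^{\eps_kL}\bar f$. Let $\mathcal O\subset S$ be a small compact neighbourhood of the identity, and $b$ a smooth probability density on $H$ supported in $\mathcal O$. With $n:=\lceil\theta_kL\rceil$ put
\[
F(y):=\iint f(h'a^nhu_{1/2}y)\,b(h)b(h')\,dh\,dh'.
\]
By (B) and Chebyshev's inequality, $m_X(F<\bar f/2)=O(2^{-c_1\theta_kL})$. It therefore suffices to show that $F<\bar f/2$ on the $2^{-CL}$-neighbourhood of $\mathcal OB$, for a large constant $C$ and all large $L$.

Suppose that $y$ lies within $2^{-CL}$ of $sy'$, where $s\in\mathcal O$, and that $F(y)\ge\bar f/2$. Choose $r$ uniformly in $[0,1]$ and $h,h'$ with density $b$, independently. Then $u_rh'a^nhu_{1/2}y\in\mathcal T_{k,L}$ with probability at least $\bar f/2$. Two Gauss decompositions in $H$ give
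\[
u_rh'a^nhu_{1/2}s=p\,a^nu_{r'},
\]
where $p\in P\cap S$ is close to the identity and $r'\in[0,1]$. Since $h$ has a smooth density, $r'$ has a density bounded independently of $L$. The orbits of $u_rh'a^nhu_{1/2}y$ and $pa^nu_{r'}y'$ stay within $2^{-L}$ of each other for $L$ steps, and conjugation by $a$ does not expand $p$.

On the above event let $w$ consist of the first $n+L$ digits of $r'$. Then $g_wy'$ is within $O(\rho_L)$ of $\Omega$, and so lies in $O_{n+L}$. The empirical measures in the definition of goodness are within $2\theta_k+1/(10k)+o(1)$ of $\cV_k$, if $\mathcal O$ is small enough. Hence $w$ is $k$-good at $y'$. The density bound yields at least $c2^{n+L}\bar f>2^{(1-1/k)\gamma_k(n+L)}$ such words. So $y'\notin B$.
\end{proof}

\subsubsection{Schemes and their limits}

A \emph{scheme} assigns to each time $n\ge0$ and each $y\in\cK$ a set of at least two words $w$ of a common length $L$. We require $g_wy\in\cK$, and $g_wy\in O_L$ if $L>\ell_0$. Starting at $(0,x)$, a \emph{step} chooses one of the assigned words uniformly and moves from $(n,y)$ to $(n+L,g_wy)$. Let $y_0,y_1,\dots$ be the successive positions. They are all regular.

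\begin{lem}\label{lem:tight}
For all $j,m\in\N$ there is $R_{j,m}$, independent of the scheme, such that almost surely $\{i:\psi_j(y_i)>R_{j,m}\}$ has upper density at most $1/m$.
\end{lem}

\begin{proof}
Choose $L'\ge\ell_0$ and $C'$ with $\psi_j\le C'$ on $O_L$ for all $L>L'$. Group the steps into runs of $\ell$, and put $R:=C'+C_0\ell L'$. A run containing a step longer than $L'$ ends with $\psi_j\le R$. Any other run increases $\psi_j$ by at most $C_0\ell L'$. Say that such a run \emph{fails} if its word $w$ has $r_w$ in the exceptional set of Lemma \ref{lem:psi}(b). Failure restricts the first $\lfloor c_0\ell\rfloor$ digits to $O_j(1)$ values, and each step offers at least two words. So the conditional probability of failure is at most $p_\ell=O_j(2^{-c_0\ell/L'})$.

Without failure, $\max\{\psi_j,R\}$ does not increase during a run, and it drops by at least $\ell/4$ if it starts above $R+\ell/4$. By the law of large numbers for bounded martingale differences, the runs starting above $R+\ell/4$ almost surely have upper density at most $(4C_0L'+1)p_\ell$. Take $\ell$ large and apply this to each of the $\ell$ possible groupings.
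\end{proof}

Fix $L$. Let $\omega_0\omega_1\dots$ be the digits produced by a scheme, and put $x_n:=g_{\omega_0\dots\omega_{n-1}}x$. Let $e_n:=1$ if a step of length at most $L$ begins at time $n$, and $e_n:=0$ otherwise. We view $(x_n,\omega_n,e_n)_{n\ge0}$ as a point of the compact space of all sequences with $x_n\in X\cup\{\infty\}$, $x_{n+1}=g_{\omega_n}x_n$, and $x_n\in\cK$ whenever $e_n=1$. Let $\mathcal M(L)$ be the set of shift-invariant probability measures $\mathbb P$ on this space such that
\begin{gather}
\mathbb P\big(e_0=1,\ \psi_j(x_0)>R_{j,m}\big)\le1/m\quad\text{for all }j,m,\label{eq:M1}\\
\int2^{e_0+\dots+e_{n-L}}f_{\omega_0\dots\omega_{n-1}}(x_0)\,d\mathbb P\le1\label{eq:M2}
\end{gather}
for all $n\ge L$ and all continuous partitions of unity $(f_w)_{w\in\{0,1\}^n}$ on $X\cup\{\infty\}$. The set $\mathcal M(L)$ is compact and does not depend on a scheme.

\begin{lem}\label{lem:limit}
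For every scheme, almost surely all limits of the empirical measures of $(x_n,\omega_n,e_n)$ under the shift belong to $\mathcal M(L)$. If $\mathbb P\in\mathcal M(L)$ and $B$ is thin, then $\mathbb P(e_0=1,\ x_0\in B)=0$.
\end{lem}

\begin{proof}
The event in \eqref{eq:M1} is open, so this condition follows from Lemma \ref{lem:tight}. Given the digits before time $i$, a word for the next $n$ digits determines $e_i,\dots,e_{i+n-L}$, and its probability is at most $2^{-(e_i+\dots+e_{i+n-L})}$. So the shifted integrand in \eqref{eq:M2} has conditional expectation at most $1$. Apply the martingale law of large numbers along residue classes modulo $n$, for a countable dense set of partitions of unity. This gives \eqref{eq:M2}.

Now let $\mathbb P\in\mathcal M(L)$. On the invariant event $\{x_0\in X\}$ put $r:=\sum_n\omega_n2^{-n-1}$ and $y:=u_rx_0$. The shift acts on $y$ as $a$, so the law $\nu$ of $y$ is a finite invariant measure. By \eqref{eq:M1} and Lemma \ref{lem:psi}, $y$ is almost surely regular on $\{e_0=1\}$.

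By (D), the set $\{\gamma_\nu=0\}$ meets each $U$-orbit in at most one point, after removal of a null set. So on the event $\{\gamma_\nu(y)=0\}$ the number $r$ is a measurable function of $x_0$, and $\omega$ is one of two such functions. Inequality \eqref{eq:M2} extends to measurable partitions of unity by approximation. Letting $n\to\infty$ shows that $\sum_ne_n<\infty$ almost surely on this event. By Poincar\'e recurrence, $\gamma_\nu(y)>0$ almost surely on $\{e_0=1\}$.

Proposition \ref{pro:entropy} applies to the ergodic components of $\nu$ in $\Xr\cap\{\gamma_\nu>0\}$. They vanish on the thin set $u_{[0,1]}B$, and the assertion follows.
\end{proof}

\subsubsection{The construction}

We choose $\ell_0=L_0<L_1<\cdots$ inductively. Let $B_k(L')$ be the compact set of points of $\cK$ which are not $(k,L)$-rich for any $L\in(L_{k-1},L']$. The functions
\[
\mathbb P\mapsto\mathbb P\big(e_0=1,\ x_0\in B_k(L')\big)
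\]
are upper semicontinuous on $\mathcal M(L_{k-1})$. By Lemmas \ref{lem:rich} and \ref{lem:limit} they decrease to zero as $L'\to\infty$. By Dini's theorem we can choose $L'=L_k$ so that the function is at most $2^{-k}/L_{k-1}$ everywhere.

Consider the following scheme. At $(n,y)$ take the largest $k\ge1$ with $L_k\le\sqrt n$ and $y\notin B_k(L_k)$. Use the $k$-good words of the smallest length $L\in(L_{k-1},L_k]$ for which $y$ is $(k,L)$-rich, and call this a step of \emph{rank} $k$. If there is no such $k$, use the words from (C), and call this a step of rank $0$.

After time $L_k^2$, a step of rank less than $k$ has length at most $L_{k-1}$ and starts in $B_k(L_k)$. By Lemma \ref{lem:limit}, the times occupied by such steps almost surely have upper density at most $2^{-k}$. These sets of times increase with $k$, so each has density zero.

Steps beginning at time $n$ have length $O(\sqrt n)$. A step of rank $k\ge1$ contributes an orbit segment whose empirical measure is within $1/k$ of $\mu_k$. Hence $r=\sum_n\omega_n2^{-n-1}$ almost surely satisfies $\cE_n(u_rx)\to\mu$. Such a step, of length $L$, chooses among more than $2^{(1-1/k)\gamma_kL}$ words. So almost surely the probability of the first $n$ digits of $r$ is at most $2^{-(\liminf_k\gamma_k-o(1))n}$. The mass distribution principle completes the proof.\qed

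\subsection{Proof of Theorem \ref{thm:generic}}

Put $\gamma_0:=\max\{0,1-h_X+h_\mu\}$. The set $\mathcal C$ of invariant probability measures $\nu$ with $\int_0^1(a_s)_*\nu\,ds=\mu$ is compact. Since $\mu$ is ergodic for the flow, almost all ergodic components of any $\nu\in\mathcal C$ lie in $\mathcal C$. Each of them is carried by $\Xr$ and has entropy $h_\mu$. So $\gamma(\nu)=\gamma_0$ on $\mathcal C$ by Proposition \ref{pro:entropy}.

For $r\in\mathcal G_\mu(x)$ the sequence $\cE_n(u_rx)$ is tight and accumulates only on $\mathcal C$. Covering $\mathcal C$ by finitely many neighbourhoods from Proposition \ref{pro:count}(a) gives $\HD(\mathcal G_\mu(x))\le\gamma_0$. If $\gamma_0>0$, take an ergodic $\nu\in\mathcal C$. Then $\cE_n(u_rx)\to\nu$ implies $r\in\mathcal G_\mu(x)$, and Proposition \ref{pro:control} with $\mu_k=\nu$ gives the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:level}}

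Replacing $J$ by $\int_0^1J\circ a_s\,ds$, we may work with the map $a$ and its Birkhoff sums $S_nJ$. This changes neither $\cF_\alpha(x)$ nor $\beta$.

We first show that every ergodic $\nu$ with $\nu(\Xr)=0$ has $h_\nu\le h_X-1$. Such a measure is carried by a proper orbit closure $g\mathbf L(\R)^\circ\Gamma$ as in (A). As $X$ is compact, $\mathbf G(\Q)$ has no non-trivial unipotent elements, so $\mathbf L$ is reductive. The Killing form is then non-degenerate on the Lie algebra $\mathfrak l$ of $g\mathbf Lg^{-1}$, and $h_X-h_\nu$ is at least the sum of the positive weights of $\mathfrak l^\perp$. This $H$-module is non-trivial. Otherwise $\mathfrak l$ would contain the ideal generated by the Lie algebra of $H$, and the normal core of $\mathbf L$ would contain $H$. An irreducible summand of dimension at least three contributes at least $1$ to the sum. Summands of dimension two contribute $1/2$ each, and being symplectic they occur with even multiplicity in the orthogonal module $\mathfrak l^\perp$. This proves the assertion.

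The entropy map of $a$ is upper semicontinuous, so convex duality gives
\[
\hat\beta(\alpha)=\max\Big\{1-h_X+h_\mu:\mu\text{ invariant},\ \int J\,d\mu=\alpha\Big\}.
\]
Suppose that $\hat\beta(\alpha)\ge0$, and let $\mu$ attain the maximum. Repeated use of \eqref{eq:connect} shows that any orbit segments can be shadowed consecutively with gaps of fixed length, since errors in $P$ do not grow and corrections in $N$ decay geometrically in backward time. By \cite[Theorem 2.1]{PS}, every invariant measure is therefore approximated by ergodic ones, both weakly and in entropy. Apply this to $(1-1/k)\mu+m_X/k$. We obtain ergodic $\mu_k\to\mu$ with $h_{\mu_k}>h_X-1$ and $h_{\mu_k}\to h_\mu$. They are carried by $\Xr$. Propositions \ref{pro:entropy} and \ref{pro:control} now give $\alpha\in K(x)$ and \eqref{eq:main}.

Small Bowen balls of order $n$ have Haar measure $O(2^{-h_Xn})$, so
\[
\int2^{\langle t,S_nJ\rangle}\,dm_X\le2^{(\beta(t)-1+o(1))n}.
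\]
By Fubini's theorem and the Borel--Cantelli lemma, almost every $x$ satisfies
\begin{equation}\label{eq:upper}
\int_0^12^{\langle t,S_nJ(u_rx)\rangle}\,dr\le2^{(\beta(t)-1+o(1))n}
\end{equation}
for all $t\in\Q^d$. The sum $S_nJ(u_rx)$ varies by $o(n)$ on dyadic intervals of length $2^{-n}$. Hence \eqref{eq:upper} bounds the number of these intervals meeting $\{r:|S_nJ(u_rx)-n\alpha|\le\eps n\}$ by
\[
2^{(\beta(t)-\langle t,\alpha\rangle+\eps|t|+o(1))n}.
\]
So $\cF_\alpha(x)$ is empty if $\hat\beta(\alpha)<0$, and has dimension at most $\hat\beta(\alpha)$ otherwise.\qed

\subsection{Proof of Theorem \ref{thm:pressure}}

Take $\kappa<1$ from Proposition \ref{pro:count}(b) and pass to discrete time as before. Every invariant $\nu$ satisfies
\[
\gamma^*(\nu)-1+\int\phi\,d\nu\le\mathcal P(\phi)-h_X.
\]
It suffices to check this for ergodic $\nu$. If $\nu(\Xr)=1$ and $\gamma(\nu)>0$, it follows from Proposition \ref{pro:entropy}. In all other cases the left side is at most $\max\phi-\kappa\le\int\phi\,dm_X\le\mathcal P(\phi)-h_X$. Cover the compact set of invariant measures by finitely many neighbourhoods from Proposition \ref{pro:count}(b), on each of which the integral of $\phi$ varies by at most $\eps$. For large $n$ they contain all the measures $\cE_n(u_rx)$. This bounds the upper limit in the theorem by $\mathcal P(\phi)-h_X$.

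For the lower limit apply Theorem \ref{thm:level} with $J=\phi$ and $\alpha=\int\phi\,d\mu$, where $\mu$ is an equilibrium state. Then $\hat\beta(\alpha)=\mathcal P(\phi)-h_X+1-\alpha\ge1-\kappa>0$. For each $\eps>0$ there is $n_0$ such that
\[
\{r:|S_n\phi(u_rx)-n\alpha|\le\eps n\text{ for all }n\ge n_0\}
\]
has Hausdorff dimension, and hence lower box dimension, greater than $\hat\beta(\alpha)-\eps$. Summing over the dyadic intervals which meet this set bounds the lower limit from below by $\mathcal P(\phi)-h_X-2\eps$.

Finally, for $\phi=\langle t,J\rangle$ we have now proved \eqref{eq:upper} for every regular $x$. Hence $\HD(\cF_\alpha(x))\le\beta(t)-\langle t,\alpha\rangle=\hat\beta(\alpha)$ for every subgradient $\alpha$ of $\beta$ at $t$.\qed

\end{document}
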